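\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts,mathtools}
\usepackage{url}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{exa}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Low-rate Reed-Solomon codes over fields of optimal size with constrained generator matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that every zero pattern satisfying the MDS condition is realised by a generator matrix of a (possibly extended) $[n,k]$ Reed-Solomon code over any finite field of size at least $n-1+\lfloor Ck^3n^{-2}\log n\rfloor$, where $C$ is an absolute constant.
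In particular, the GM-MDS theorem holds with the optimal field size $n-1$ for all $k$ up to a constant multiple of $n^{2/3}/(\log n)^{1/3}$.
For arbitrary $k$, we lower its field size from $n+k-1$ to $n-1+\lfloor k(k-1)/n\rfloor$.
\end{abstract}

\section{Introduction}

An \emph{$[n,k]_q$ MDS code} is a $k$-dimensional subspace of $\F_q^n$ whose minimum distance is $n-k+1$.
Extended Reed-Solomon codes provide examples whenever $q\geqslant n-1$~\cite{book}.
Problems in network coding and data exchange (see \cite{dau2013,dau2014,halbawi}) ask for an MDS code whose generator matrix has zeros in specified positions.
We study how much larger than $n-1$ the field must be to meet this extra demand.

We write $[n]=\{1,\dots,n\}$ and always assume that $1\leqslant k\leqslant n$.
The following condition on the positions of the zeros is necessary over every field.

\begin{dfn}[MDS Condition]\label{mdscond}
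A system $\mathcal S=\{S_1,\dots,S_k\}$ of subsets of $[n]$ satisfies the MDS condition if
$$
|I|+\left|\bigcap_{i\in I}S_i\right|\leqslant k\qquad\text{for every nonempty } I\subseteq[k].
$$
\end{dfn}

Dau, Song, and Yuen~\cite{dau2014} conjectured that it is also sufficient when $q\geqslant n+k-1$.
Independent proofs were given by Lovett and by Yildiz and Hassibi.

\begin{theorem}[GM-MDS Theorem {\cite{lovett,yildiz}}]\label{gmmds}
If $\mathcal S$ satisfies the MDS condition and $q\geqslant n+k-1$, then some $[n,k]_q$ Reed-Solomon code has a generator matrix $A$ with $A_{i,j}=0$ whenever $j\in S_i$.
\end{theorem}

This theorem has since been applied to list decoding~\cite{bgm} and extended to other families of codes~\cite{bdg}.
As far as we know, the bound $n+k-1$ has been lowered only for special set systems.
Greaves and Syatriadi~\cite{gs} showed that $q\geqslant n$ suffices if $|S_1\cap\dots\cap S_i|=k-i$ for all $i$, and that $q\geqslant n+1$ suffices if $|S_i|\leqslant i-1$ for all $i$.
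Chen and Zhang~\cite{chen} obtained $q\geqslant n$ for systems that decompose along a binary tree.
In these results the relevant determinant is a product of differences of evaluation points, so any distinct points can be used.
Song and Cai~\cite{song} obtained $q\geqslant n+\lceil k(k-1)/n\rceil$ for one balanced system for each $n$ and $k$.

Our results need no assumption on $\mathcal S$ beyond the MDS condition.
The main one, Theorem~\ref{thm:main2}, shows that it is enough to have
$$
q\geqslant n-1+\left\lfloor \frac{10^8\,k^3\log n}{n^2}\right\rfloor.
$$
Thus, for $k$ up to a constant multiple of $n^{2/3}/(\log n)^{1/3}$, the constraints can be met over every field that admits an extended Reed-Solomon code of length $n$.
In this range the set of evaluation points can even be fixed in advance, and only its order depends on $\mathcal S$.
The constant has not been optimised, and the result is of asymptotic interest.
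A much simpler argument, Theorem~\ref{thm:main1}, shows that $q\geqslant n-1+\lfloor k(k-1)/n\rfloor$ is enough for all $n$ and $k$; this reaches $n-1$ only for $k$ up to about $\sqrt n$.
We expect that $q\geqslant n-1$ always suffices (Conjecture~\ref{conj}), but we have not proved this.

The theorems are stated in Section~\ref{sec:main}.
In Section~\ref{sec:criterion} we give a criterion for a polynomial to be nonzero at some tuple of distinct elements of a small set.
In Section~\ref{sec:random} and Section~\ref{sec:proof} we verify the criterion by ordering the variables at random.

Throughout, $K$ is a field of positive characteristic, logarithms are natural, and intervals of indices such as $(a,b]$ consist of integers.

\section{Main result and application}\label{sec:main}

We begin by reducing the problem to one about a determinant.
Call $\mathcal S$ \emph{full} if it satisfies the MDS condition and $|S_i|=k-1$ for all $i\in[k]$.
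For a full system, let $p(S_i)=\prod_{j\in S_i}(x-x_j)$, and let $D_{\mathcal S}\in K[x_1,\dots,x_n]$ be the determinant of the $k\times k$ matrix whose $i$-th row lists the coefficients of $x^{k-1},\dots,x,1$ in $p(S_i)$.
We use two known results.
The second is the algebraic form of Theorem~\ref{gmmds}.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(i)]
\item \textup{\cite[Theorem 2]{dau2014}} If $\mathcal S$ satisfies the MDS condition, then there is a full system $\{S_1',\dots,S_k'\}$ with $S_i\subseteq S_i'\subseteq[n]$ for all $i$.
\item \textup{\cite{lovett,yildiz}} If $\mathcal S$ is full, then $D_{\mathcal S}$ is a nonzero polynomial over $K$.
\end{enumerate}
\end{theorem}

For a full system, let $d_j$ be the number of indices $i$ with $j\in S_i$.
Then
\begin{equation}\label{eq:degrees}
\deg_{x_j}D_{\mathcal S}\leqslant d_j\leqslant k-1,\qquad d_1+\dots+d_n=k(k-1).
\end{equation}

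For $f\in\F_q[x]$ of degree less than $k$, let $f(\infty)$ be the coefficient of $x^{k-1}$.
Given distinct \emph{evaluation points} $a_1,\dots,a_n\in\F_q\cup\{\infty\}$, the vectors $(f(a_1),\dots,f(a_n))$ form an $[n,k]_q$ MDS code.
We call it a Reed-Solomon code whether or not $\infty$ is used.
We say that $\mathcal S$ is \emph{realised on} a set $\Omega\subseteq\F_q\cup\{\infty\}$ if some such code with evaluation points in $\Omega$ has a generator matrix $A$ with $A_{i,j}=0$ whenever $j\in S_i$.

\begin{dfn}\label{dfn:slack}
Let $s\geqslant0$ be an integer.
A polynomial $G\in K[x_1,\dots,x_n]$ is $s$-good if every $\Omega\subseteq K$ with $|\Omega|\geqslant n+s$ contains distinct elements $a_1,\dots,a_n$ such that $G(a_1,\dots,a_n)\neq0$.
\end{dfn}

\begin{lem}\label{lem:transfer}
Let $\mathcal S$ be full and suppose that $D_{\mathcal S}$ is $s$-good over $K=\F_{q^2}$.
Then $\mathcal S$ is realised on every $\Omega\subseteq\F_q\cup\{\infty\}$ with $|\Omega|\geqslant n+s$.
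\end{lem}

\begin{proof}
Take $\omega\in K\setminus\F_q$.
The fractional linear map $\varphi(a)=1/(a-\omega)$ sends $\Omega$ injectively into $K$.
Hence $D_{\mathcal S}(\varphi(a_1),\dots,\varphi(a_n))\neq0$ for some distinct $a_1,\dots,a_n\in\Omega$.
Regard polynomials of degree less than $k$ as binary forms of degree $k-1$, and let $f_i$ be a nonzero form over $\F_q$ whose zeros are the $a_j$ with $j\in S_i$.
The linear change of variables associated with $\varphi$ takes each $f_i$ to a nonzero multiple of $\prod_{j\in S_i}(x-\varphi(a_j))$.
Thus $f_1,\dots,f_k$ are linearly independent, and we take $A_{i,j}=f_i(a_j)$.
\end{proof}

The theorems of~\cite{gs} produce no zeros other than the prescribed ones.
Except for the smallest parameters, this can always be arranged afterwards.

\begin{lem}\label{lem:exact}
Let $k,q\geqslant4$.
If $\mathcal S$ is realised on $\Omega$, then the matrix $A$ can be chosen so that $A_{i,j}=0$ if and only if $j\in S_i$.
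\end{lem}

\begin{proof}
Let $V_i$ be the space of codewords that vanish on $S_i$.
It suffices to show that $V_i$ is spanned by codewords with no further zeros, since we can then replace the rows of $A$ one at a time without losing rank.
Put $e=k-1-|S_i|$.
After dividing by the prescribed linear factors, we must show that the binary forms of degree $e$ with no zero in $\{a_j:j\notin S_i\}$ span all forms of degree $e$.

This is clear for $e=0$.
If $e=1$ then $|S_i|\geqslant2$, and we use the linear forms that vanish at two of the points $a_j$ with $j\in S_i$.
If $e\in\{2,3\}$, there are $(q^e-q)/e>q^{e-1}$ monic irreducible polynomials of degree $e$.
They have no zero in $\F_q\cup\{\infty\}$, and they span because a proper subspace contains at most $q^{e-1}$ monic polynomials of degree $e$.
For $e\geqslant4$ we use products of irreducible quadratics and cubics.
\end{proof}

The next lemma is the usual greedy argument; see \cite[Lemma 2]{song} for the case of equal degree bounds.

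\begin{lem}\label{lem:greedy}
A nonzero polynomial $G$ is $s$-good if $j+\deg_{x_j}G\leqslant n+s$ for all $j\in[n]$.
\end{lem}

\begin{proof}
Substitute values for $x_1,\dots,x_n$ in turn, keeping the polynomial nonzero.
At the $j$-th step we must avoid $j-1$ used values and at most $\deg_{x_j}G$ further values.
\end{proof}

Choosing the order of substitution with some care already improves Theorem~\ref{gmmds} for all parameters.

\begin{theorem}\label{thm:main1}
Let $\mathcal S=\{S_1,\dots,S_k\}$ be a system of subsets of $[n]$ that satisfies the MDS condition, and let
$$
s=\min\left\{\left\lfloor\frac{k(k-1)}{n}\right\rfloor,\ (n-k)(n-k-1)\right\}.
$$
Then $\mathcal S$ is realised on every $\Omega\subseteq\F_q\cup\{\infty\}$ with $|\Omega|\geqslant n+s$.
In particular, it is realised over every finite field of size $q\geqslant n-1+s$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:known} we may assume that $\mathcal S$ is full, and by Lemma~\ref{lem:transfer} it suffices to show that $D_{\mathcal S}$ is $s$-good.

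Let $G$ be a nonzero polynomial whose individual degrees $e_j$ are at most $k-1$ and have sum at most $c(k-1)$, for an integer $c\geqslant0$.
Number the variables so that $e_1\geqslant\dots\geqslant e_n$.
Then $e_j\leqslant\min\{k-1,c(k-1)/j\}$.
Since $j+c(k-1)/j$ is convex in $j$, we obtain
\begin{equation}\label{eq:convex}
j+e_j\leqslant\max\{c+k-1,\ n+c(k-1)/n\}\qquad\text{for all }j\in[n].
\end{equation}
First take $G=D_{\mathcal S}$ and $c=k$.
The second term of the maximum exceeds the first by $(n-k)(n-k+1)/n\geqslant0$, so $D_{\mathcal S}$ is $\lfloor k(k-1)/n\rfloor$-good by Lemma~\ref{lem:greedy}.

Next put $r=n-k$ and $v_j=k-d_j$.
Call two distinct indices $j,j'$ \emph{covering} if every $S_i$ contains at least one of them.
For such a pair, setting $x_j=x_{j'}$ gives the $p(S_i)$ a common root, so $x_j-x_{j'}$ divides $D_{\mathcal S}$.
Let $G$ be the quotient of $D_{\mathcal S}$ by the product of these differences, one for each unordered covering pair.
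The index $j$ lies in $v_j$ of the sets $[n]\setminus S_i$, each of size $r+1$, so it belongs to at least $n-1-rv_j$ covering pairs.
Hence
$$
\deg_{x_j}G\leqslant k-v_j-(n-1-rv_j)=(r-1)(v_j-1).
$$
As $\sum_j(v_j-1)=r(k-1)$, we can apply \eqref{eq:convex} with $c=r(r-1)$.
Thus $G$, and therefore $D_{\mathcal S}$, is $r(r-1)$-good.
\end{proof}

Lemma~\ref{lem:greedy} cannot give a value of $s$ below the smallest individual degree.
This is not an accident of its proof: if $\Omega$ has $n$ elements, then $x_1+\dots+x_n-\sum_{a\in\Omega}a$ vanishes on every ordering of $\Omega$.
Our main result passes this barrier by using more of the structure of $D_{\mathcal S}$.

\begin{theorem}\label{thm:main2}
Let $\mathcal S=\{S_1,\dots,S_k\}$ be a system of subsets of $[n]$ that satisfies the MDS condition, and let $\Omega\subseteq\F_q\cup\{\infty\}$ satisfy
$$
|\Omega|\geqslant n+\left\lfloor\frac{10^8\,k^3\log n}{n^2}\right\rfloor.
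$$
Then some $[n,k]_q$ Reed-Solomon code with evaluation points in $\Omega$ has a generator matrix $A$ with $A_{i,j}=0$ whenever $j\in S_i$.
If $k,q\geqslant4$, then $A$ can be chosen to have no other zeros.
In particular, if $10^8k^3\log n<n^2$, then such a code exists for every prime power $q\geqslant n-1$.
\end{theorem}

The proof is completed in Section~\ref{sec:proof}.

\begin{remark}
The condition $q\geqslant n-1$ is optimal, because $\F_q\cup\{\infty\}$ has only $q+1$ points.
When $q$ is prime and $2\leqslant k\leqslant n-2$, it is necessary for the existence of any $[n,k]_q$ MDS code~\cite{ball}.
\end{remark}

As an application, consider generator matrices that are \emph{sparsest and balanced}: every row has $k-1$ zeros, and the column weights differ by at most one.
MDS codes with such matrices exist over large fields~\cite{dau2013}, and their zero patterns are full systems.
Song and Cai~\cite{song} asked about fields of size below $n+\lceil k(k-1)/n\rceil$, and Chen and Zhang~\cite{chen} obtained $q\geqslant n$ for $n<2k$, as well as for $n=2k$ with $k$ even.
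Theorem~\ref{thm:main2} gives these matrices for all $q\geqslant n-1$ when $10^8k^3\log n<n^2$.

In contrast with \cite{chen,gs}, the order of the evaluation points matters for a general system.

\begin{exa}\label{exa:six}
Let $n=6$ and $\mathcal S=\{\{1,2\},\{3,4\},\{5,6\}\}$, and take $\Omega=\F_5\cup\{\infty\}$.
The ordering $(0,\infty,1,2,3,4)$ leads to the polynomials $x$, $x^2+2x+2$, and $x^2+3x+2$, which are linearly dependent.
The ordering $(0,\infty,1,4,2,3)$ leads to $x$, $x^2-1$, and $x^2+1$, and hence to the generator matrix
$$
A=\begin{pmatrix}
0&0&1&4&2&3\\
4&1&0&0&3&3\\
1&1&2&2&0&0
\end{pmatrix}.
$$
Example~\ref{exa:criterion} below shows that any six points have a suitable ordering.
\end{exa}

We end this section with the statement that we believe to hold in general.

\begin{conj}\label{conj}
Every system of $k$ subsets of $[n]$ that satisfies the MDS condition is realised on every $n$-subset of $\F_q\cup\{\infty\}$.
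\end{conj}

Our two theorems prove Conjecture~\ref{conj} when $10^8k^3\log n<n^2$, when $k(k-1)<n$, and when $k\geqslant n-1$.
We leave the other cases open.

\section{A criterion for nonvanishing at distinct points}\label{sec:criterion}

In this section we set the variables of a polynomial equal to zero one at a time and record the monomial factors that appear.
Specialisations of this kind also underlie the proofs in \cite{lovett,yildiz}.
We show that, if the factors appear gradually enough, then a monomial multiple of the polynomial survives antisymmetrisation.
The use of antisymmetrisation to find an ordering at which a polynomial is nonzero is familiar from applications of the Combinatorial Nullstellensatz; see \cite{alon} and \cite[Theorem 9]{hk}.

Let $G\in K[x_1,\dots,x_n]$ be a nonzero polynomial that is not divisible by any variable, and suppose that $\deg_{x_j}G\leqslant d_j$ for all $j$.
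Fix an ordering $\pi=(\pi_1,\dots,\pi_n)$ of $[n]$, and let $R_t=[n]\setminus\{\pi_1,\dots,\pi_t\}$ be the set of indices that remain after step $t$.
Starting from $G_0=G$, define $G_t$ and the integers $c_{t,j}\geqslant0$ by
$$
G_{t-1}\big|_{x_{\pi_t}=0}=G_t\prod_{j\in R_t}x_j^{c_{t,j}},
$$
where $G_t$ is not divisible by any variable.
The left side is nonzero because $x_{\pi_t}$ does not divide $G_{t-1}$.
We call $c_{t,j}$ the \emph{jump} of $j$ at step $t$, and put $c_{t,j}=0$ for $j\notin R_t$.
For a set $I$ of steps, write $c_j(I)=\sum_{t\in I}c_{t,j}$, and let $\alpha_j=c_j([n])$.

\begin{lem}\label{lem:coefficient}
Regard $G$ as a polynomial in $x_{\pi_1},\dots,x_{\pi_t}$.
The coefficient of $\prod_{j\notin R_t}x_j^{\alpha_j}$ is
$$
G_t\prod_{j\in R_t}x_j^{c_j([t])}.
$$
Moreover, the monomial $\prod_{j\in R_t}x_j^{c_j((t,n])}$ occurs in $G_t$.
In particular, $\prod_jx_j^{\alpha_j}$ occurs in $G$ and $\alpha_j\leqslant d_j$.
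\end{lem}

\begin{proof}
The first statement follows by induction on $t$, since $\alpha_{\pi_t}=c_{\pi_t}([t-1])$.
Taking $t=n$ shows that $\prod_jx_j^{\alpha_j}$ has the nonzero coefficient $G_n$ in $G$.
The same argument, started from $G_t$, gives the second statement.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $s\geqslant0$ be an integer.
Suppose that there are a set of steps $U\subseteq[n]$ and a function $h:U\to\mathbb Z$ such that
\begin{enumerate}[label=(\Roman*)]
\item $h(b)-h(a)>c_{\pi_b}([a,b))$ for all $a<b$ in $U$;
\item $\alpha_{\pi_b}\leqslant h(b)\leqslant |U|+s-1-(d_{\pi_b}-\alpha_{\pi_b})$ for all $b\in U$;
\item $d_j\leqslant|U|$ for all $j\in[n]$.
\end{enumerate}
Then $G$ is $s$-good.
\end{prop}

\begin{proof}
Relabel the variables so that $\pi_t=t$ for all $t$.
Let
$$
F=\sum_{\sigma\in\operatorname{Sym}(U)}\sgn(\sigma)\,\sigma\!\left(G\prod_{b\in U}x_b^{h(b)-\alpha_b}\right),
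$$
where $\sigma$ permutes the variables indexed by $U$.
By (II), this is a polynomial of degree at most $|U|+s-1$ in each of these variables.

To see that $F\neq0$, consider the coefficient of $\prod_{b\in U}x_b^{h(b)}\prod_{j\notin U}x_j^{\alpha_j}$.
A monomial $\prod_jx_j^{\beta_j}$ of $G$ contributes to it only if $\beta_j=\alpha_j$ for $j\notin U$ and the numbers $h'(b)=\beta_b+h(b)-\alpha_b$, for $b\in U$, are a rearrangement of the numbers $h(b)$.
We show by induction that this forces $\beta=\alpha$.
Let $a\in U$ and suppose that $\beta_j=\alpha_j$ for all $j<a$.
If $b\in U$ and $b<a$, then $h'(b)=h(b)<h(a)$.
If $b\in U$ and $b>a$, then Lemma~\ref{lem:coefficient} gives $\beta_b\geqslant c_b([a-1])=\alpha_b-c_b([a,b))$, so $h'(b)>h(a)$ by (I).
Hence $h'(a)=h(a)$, that is, $\beta_a=\alpha_a$.
As $h$ is injective, only $\sigma=\mathrm{id}$ contributes, and the coefficient is $G_n\neq0$.

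If two variables indexed by $U$ are set equal, the terms of $F$ cancel in pairs; this holds in every characteristic.
Therefore $F=F^*\prod(x_b-x_a)$, where the product is over the pairs $a<b$ in $U$.
The nonzero polynomial $F^*$ has degree at most $s$ in $x_b$ for $b\in U$, and degree at most $|U|$ in each of the other $n-|U|$ variables.
Listing those other variables first, we see from Lemma~\ref{lem:greedy} that $F^*$ is $s$-good.
If $F^*$ is nonzero at a tuple of distinct elements, then so is $F$, and hence $G$ is nonzero at some rearrangement of that tuple.
\end{proof}

\begin{exa}\label{exa:criterion}
Let $G=D_{\mathcal S}$ for the system of Example~\ref{exa:six}, so that every $d_j$ is $1$, and take $\pi=(1,3,2,5,6,4)$.
Then
$$
G_1=x_5x_6(x_2-x_3-x_4)-x_3x_4(x_2-x_5-x_6),\qquad G_1\big|_{x_3=0}=x_5x_6(x_2-x_4).
$$
The only nonzero jumps are $c_{2,5}=c_{2,6}=c_{3,4}=1$.
Conditions (I)--(III) hold with $U=[6]$, $h(b)=b-1$, and $s=0$.
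Thus $D_{\mathcal S}$ is $0$-good.
\end{exa}

\section{Random orderings of the variables}\label{sec:random}

From now on $\mathcal S$ is full, $k\geqslant2$, $n\geqslant3$, and $G=D_{\mathcal S}$, with $d_j$ as in \eqref{eq:degrees}.
Adding an indeterminate $z$ to every $x_j$ replaces $p(S_i)(x)$ by $p(S_i)(x-z)$.
This is a unitriangular change of basis, so it leaves $G$ unchanged.
If $x_j$ divided $G$ then so would $x_j+z$, which is impossible.
Hence the notation of Section~\ref{sec:criterion} applies.

The obstacle to Proposition~\ref{prop:criterion} is a short run of steps during which most of the remaining indices jump.
The total amount of jumping is bounded by \eqref{eq:degrees}.
In this section we show that, for a random ordering, jumps are forced to occur at a steady rate that uses up almost all of this amount.
Little is then left for such runs.

The jumps are forced by the vanishing of $G$ when many variables coincide.

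\begin{lem}\label{lem:cluster}
Let $m\geqslant1$ and $T\subseteq R_t$, and suppose that $|S_i\cap T|\geqslant m$ for all $i\in[k]$.
Then
$$
\sum_{j\in T}\min\{m,\,c_j((t,n])\}\geqslant\binom{m+1}{2}.
$$
\end{lem}

\begin{proof}
Fix $j_0\in T$.
For a nonzero polynomial $F$, substitute $x_j=x_{j_0}+y_j$ for $j\in T\setminus\{j_0\}$, and let $\ord F$ be the least total degree in the $y_j$ of a term of the result.
Put $\ord 0=\infty$.
This order is additive on products and is zero on every variable $x_j$.
It does not decrease when a variable indexed outside $T$ is set to zero.
Hence $\ord G_t\geqslant\ord G$.

We may compute $G$ using the basis $(x-x_{j_0})^e$, where $0\leqslant e\leqslant k-1$.
The coefficient of $(x-x_{j_0})^e$ in $p(S_i)$ is a signed sum of products of all but $e$ of the differences $x_j-x_{j_0}$ with $j\in S_i$.
It therefore has order at least $m-e$.
Adding these bounds over the columns $e=0,\dots,m-1$ gives $\ord G\geqslant\binom{m+1}2$.
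It follows that every monomial of $G_t$ has total degree at least $\binom{m+1}2$ in the variables indexed by $T$.
By Lemma~\ref{lem:coefficient},
\begin{equation}\label{eq:untruncated}
\sum_{j\in T}c_j((t,n])\geqslant\binom{m+1}2.
\end{equation}

Suppose that exactly $r$ terms of this sum exceed $m$.
If $r\geqslant m$, then the sum in the lemma is at least $m^2\geqslant\binom{m+1}2$.
Otherwise, delete these $r$ indices from $T$ and apply \eqref{eq:untruncated} with $m-r$ in place of $m$.
The sum in the lemma is then at least $rm+\binom{m-r+1}2\geqslant\binom{m+1}2$.
\end{proof}

Now choose $\pi$ uniformly at random, and let $\mathcal F_t$ be the $\sigma$-algebra generated by $\pi_1,\dots,\pi_t$.
The jumps at step $t$ are $\mathcal F_t$-measurable.
Define the \emph{mass} of step $t<n$ to be the mean jump
$$
\gamma_t=\frac1{n-t}\sum_{j\in R_t}c_{t,j},
$$
and put $\gamma_n=0$ and $\gamma(I)=\sum_{t\in I}\gamma_t$.
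Set
$$
\rho=\frac{k-1}{n},\qquad L=7\log n.
$$
Lemma~\ref{lem:cluster} forces jumps for the indices chosen during an interval of steps.
Since each jump is determined before the later indices are chosen, comparable jumps must occur for the remaining indices as a whole.
The next lemma makes this precise.

\begin{lem}\label{lem:window}
With probability at least $1-n^{-4}$, the following holds for all $0\leqslant t<u\leqslant n$, where $\mu=\rho(u-t)$:
\begin{equation}\label{eq:window}
\sum_{t<a\leqslant u}(u-a)\gamma_a\geqslant\frac{\mu^2}2-3\sqrt L\,\mu^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
Fix $t$ and $u$, denote the left side by $\Gamma$, and let $\theta=\sqrt{L/\mu}$.
The right side is $(1-6\theta)\mu^2/2$, so we may assume that $\theta\leqslant1/6$.
Let $T=\{\pi_{t+1},\dots,\pi_u\}$ and $m=\lceil\mu-\sqrt{2\mu L}\rceil$.
Then $0<(1-\sqrt2\,\theta)\mu\leqslant m\leqslant\mu$.

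Each $|S_i\cap T|$ is hypergeometric with mean $\mu$, so it is at most $\mu-z$ with probability at most $\exp(-z^2/(2\mu))$, for $z\geqslant0$; see \cite[Theorem 2.10]{jlr}.
Thus, except with probability $ke^{-L}$, Lemma~\ref{lem:cluster} applies to $T$ and $m$.
For $t\leqslant b\leqslant u$, put
$$
y_j(b)=\min\{m,\,c_j((t,b])\},\qquad Y_b=\sum_{j\in T}y_j(b).
$$
Indices in $T$ do not jump after step $u$, so Lemma~\ref{lem:cluster}, when it applies, gives $Y_u\geqslant m^2/2$.

Let $\lambda=\theta/m$.
We claim that, for $t<b\leqslant u$,
\begin{equation}\label{eq:step}
\E(e^{\lambda Y_b}\mid\mathcal F_b)\leqslant\exp\bigl(\lambda e^\theta(u-b)\gamma_b\bigr)\,\E(e^{\lambda Y_{b-1}}\mid\mathcal F_b).
\end{equation}
Given $\mathcal F_b$, the set $T\setminus R_b$ is known, and $y_j(b)=y_j(b-1)$ on this set.
This settles the case $b=u$.
For $b<u$, the set $T\cap R_b$ is a uniformly random $(u-b)$-subset of $R_b$.
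For real vectors $y=(y_j)_{j\in R_b}$ with $0\leqslant y_j\leqslant m$, define
$$
\Phi(y)=\log\sum_{\substack{J\subseteq R_b\\|J|=u-b}}\exp\Bigl(\lambda\sum_{j\in J}y_j\Bigr).
$$
Then $\partial\Phi/\partial y_j=\lambda P_j$, where $P_j$ is the proportion of the sum that comes from sets containing $j$.
Exchanging $j$ with another index $j'$ changes a term by a factor of at most $e^{\lambda m}=e^\theta$, so $P_j\leqslant e^\theta P_{j'}$.
Since $\sum_jP_j=u-b$, we get $P_j\leqslant e^\theta(u-b)/(n-b)$.
The increments $y_j(b)-y_j(b-1)$ are nonnegative and have sum at most $(n-b)\gamma_b$.
Integrating along the segment from $y(b-1)$ to $y(b)$ proves \eqref{eq:step}.

By \eqref{eq:step}, the sequence
$$
\exp\Bigl(-\lambda e^\theta\sum_{t<a\leqslant b}(u-a)\gamma_a\Bigr)\,\E(e^{\lambda Y_b}\mid\mathcal F_b),\qquad b=t,\dots,u,
$$
is a supermartingale.
It starts at $1$ and ends at $\exp(\lambda Y_u-\lambda e^\theta\Gamma)$.
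By Markov's inequality, $Y_u\leqslant e^\theta\Gamma+L/\lambda$ except with probability $e^{-L}$.
Note that $L/\lambda=\theta\mu m\leqslant\theta\mu^2$ and $m^2\geqslant(1-3\theta)\mu^2$.
Hence, except with probability $(k+1)e^{-L}$,
$$
\Gamma\geqslant e^{-\theta}\left(\frac{m^2}2-\theta\mu^2\right)\geqslant(1-\theta)(1-5\theta)\frac{\mu^2}2\geqslant(1-6\theta)\frac{\mu^2}2.
$$
A union bound finishes the proof, as $\binom{n+1}2(k+1)n^{-7}\leqslant n^{-4}$.
\end{proof}

Let $\mathcal E$ be the event in Lemma~\ref{lem:window}.
A positive combination of the inequalities \eqref{eq:window} removes the weights $u-a$.

\begin{prop}\label{prop:steady}
On the event $\mathcal E$, every interval $I\subseteq[n-1]$ satisfies
$$
\gamma(I)\geqslant\rho^2|I|-18\sqrt{L\rho^3|I|}.
$$
\end{prop}

\begin{proof}
Write $I=[u-\tau,u)$ with $\tau\geqslant1$, and let $\Gamma_i=\sum_{e=0}^{i-1}e\,\gamma_{u-e}$ for $1\leqslant i\leqslant\tau+1$.
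Then $\Gamma_1=0$ and
$$
\gamma(I)=\sum_{i=1}^{\tau}\frac{\Gamma_{i+1}-\Gamma_i}{i}=\frac{\Gamma_{\tau+1}}{\tau}+\sum_{i=2}^{\tau}\frac{\Gamma_i}{i(i-1)}.
$$
By \eqref{eq:window}, we have $\Gamma_i\geqslant\rho^2\binom i2-3\sqrt{L\rho^3}\,i^{3/2}$.
The main terms contribute exactly $\rho^2\tau$.
For the error terms, use
$$
\frac{(\tau+1)^{3/2}}{\tau}+\sum_{i=2}^\tau\frac{\sqrt i}{i-1}\leqslant2\sqrt{2\tau}+\sqrt2\sum_{i=1}^{\tau-1}\frac1{\sqrt i}\leqslant6\sqrt\tau.\qedhere
$$
\end{proof}

\section{The proof of Theorem~\ref{thm:main2}}\label{sec:proof}

In this section we construct $U$, $h$, and $s$ from the random ordering and apply Proposition~\ref{prop:criterion}.
Write $X=k^3n^{-2}\log n$.
If $k=1$ or $\rho\log n\geqslant10^{-8}$, then $k(k-1)/n\leqslant10^8X$, and Theorem~\ref{thm:main1} provides the code.
So we assume that $k\geqslant2$ and $\rho\log n<10^{-8}$.
Then $n\geqslant1/\rho>10^8\log n$, and in particular $\log n>1$.
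Define
\begin{gather*}
\varepsilon=10^{-3},\qquad\eta=81L\rho^3/\varepsilon,\qquad\kappa=\lceil L\rceil,\qquad\ell=4\kappa,\\
M=\ell(\lceil k/\kappa\rceil+1),\qquad t_1=n-2M,\qquad t_2=n-M.
\end{gather*}
Since $\ell\leqslant32\log n$ and $k\leqslant2\rho n$, we have
\begin{equation}\label{eq:small}
M\leqslant4k+2\ell<n/2,\qquad\max\{\rho,\ \rho^2\ell,\ n^{-3}\}\leqslant\varepsilon.
\end{equation}
By Proposition~\ref{prop:steady} and the AM--GM inequality, on $\mathcal E$ every interval $I\subseteq[n-1]$ satisfies
\begin{equation}\label{eq:steady}
\gamma(I)\geqslant(\rho^2-\eta)|I|-\varepsilon.
\end{equation}

Divide $[t_2]$ into consecutive \emph{blocks} of $\ell$ steps, the last of which may be shorter.
Call a step $a\in[t_2]$ \emph{light} if the steps of its block up to and including $a$ have total mass at most $1/72$, and \emph{heavy} otherwise.
This is determined by $\mathcal F_a$.
The light steps of any block have total mass at most $1/72$.
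Let $H$ be the total mass of the heavy steps.

We keep track of the jumps at heavy steps as follows.
Each index has a \emph{debt}, which is initially zero.
At each step $a\in[t_2]$ we do two things.
\begin{enumerate}
\item If $a$ is heavy, add $c_{a,j}$ to the debt of each $j\in R_a$.
\item While more than a sixth of the indices in $R_a$ have positive debt, subtract $1$ from every positive debt.
\end{enumerate}
Let $g_a$ be the number of rounds of subtraction at step $a$, and write $g(I)=\sum_{a\in I}g_a$.
For $t<n$, let $W_t$ be the mean over $j\in R_t$ of the nonnegative numbers $d_j-c_j([t])$.
Finally, put
$$
g_*=\lfloor12W_{t_1}\rfloor,\qquad s=g_*+g([t_2]).
$$

\begin{lem}\label{lem:expectation}
We have $\E s\leqslant1.4\cdot10^7X+0.17$.
\end{lem}

\begin{proof}
Deleting a uniformly random entry from a list of at least two numbers leaves the expected value of its mean unchanged.
Hence $\E W_t=\E W_{t-1}-\E\gamma_t$, and \eqref{eq:degrees} gives
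\begin{equation}\label{eq:budget}
\E W_t+\E\gamma([t])=W_0=\frac{k(k-1)}n=\rho^2n+\rho\qquad(t<n).
\end{equation}
Apply the same observation to the mean debt over $R_a$.
A heavy step adds $\gamma_a$ to this mean, and each round of subtraction lowers it by at least $1/6$.
The mean starts at zero and is never negative, so
\begin{equation}\label{eq:gaps}
\E g([t_2])\leqslant6\,\E H.
\end{equation}

Suppose that $\mathcal E$ holds.
Let $v$ be the number of blocks of mass greater than $1/72$, and let $H'$ be their total mass.
Then $H\leqslant H'$ and $v\leqslant72H'$.
The other blocks form at most $v+1$ intervals, of total length at least $t_2-v\ell$.
By \eqref{eq:small} and \eqref{eq:steady},
$$
\gamma([t_2])\geqslant H'+\rho^2(t_2-v\ell)-\eta n-(v+1)\varepsilon\geqslant H'-2\varepsilon v+\rho^2t_2-\eta n-\varepsilon.
$$
Since $2\varepsilon v\leqslant H'/2$, this and \eqref{eq:steady} yield
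$$
\gamma([t_2])\geqslant H/2+\rho^2t_2-\eta n-\varepsilon,\qquad\gamma([t_1])\geqslant\rho^2t_1-\eta n-\varepsilon.
$$
If $\mathcal E$ fails, both inequalities hold trivially once $n$ is subtracted from their right sides.
Taking expectations and using \eqref{eq:budget}, we obtain $\E H\leqslant2B$ and $\E W_{t_1}\leqslant B$, where
$$
B=2\rho^2M+\rho+\eta n+\varepsilon+n^{-3}\leqslant8\rho^2k+\eta n+7\varepsilon.
$$
By \eqref{eq:gaps}, it follows that $\E s\leqslant24B$.
To finish, note that $\rho^2k\leqslant X$ and $\eta n\leqslant567000X$.
\end{proof}

Next we define $U$.
For $i\geqslant1$, let $\psi(i)=\kappa\max\{0,\lfloor i/\ell\rfloor-1\}$, so that $\psi$ is nondecreasing and $\psi(M)\geqslant k$.
Let $\Lambda$ be the set of light steps.
For $b\in[t_2]$, call an index $j\in R_{b-1}$ \emph{eligible at step $b$} if
\begin{enumerate}[(a)]
\item its debt is zero after step $b-1$;
\item $c_j(\Lambda\cap[a,b))\leqslant\psi(b-a)$ for all $1\leqslant a<b$;
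\item either $b\leqslant t_1$, or $d_j-c_j([t_1])\leqslant g_*$.
\end{enumerate}
The set of indices eligible at step $b$ is determined by $\mathcal F_{b-1}$.
Let $U$ be the set of steps $b\in[t_2]$ at which $\pi_b$ is eligible.

\begin{lem}\label{lem:dense}
With probability at least $1-n^{-2}$, every block of length $\ell$ contains at least $\kappa$ elements of $U$.
\end{lem}

\begin{proof}
We show that each of (a), (b), and (c) fails for at most a sixth of the indices in $R_{b-1}$.
For (a), this holds by construction.
Condition (c) fails for at most $2MW_{t_1}/(g_*+1)\leqslant M/6$ indices, and $|R_{b-1}|\geqslant M$.

Suppose that $j$ violates (b) for some $a$.
As $\alpha_j<k\leqslant\psi(M)$, we must have $b-a<M$.
Since $\psi$ is nondecreasing and integer-valued, it follows that
$$
\sum_{a\in\Lambda\cap(b-M,b)}\frac{c_{a,j}}{\psi(b-a)+1}\geqslant1.
$$
For the steps $a$ in this sum, $n-a\leqslant n-b+M\leqslant2|R_{b-1}|$.
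Summing over $j$, we see that the proportion of $R_{b-1}$ that violates (b) is at most
$$
2\sum_{a\in\Lambda\cap(b-M,b)}\frac{\gamma_a}{\psi(b-a)+1}.
$$
Group the steps according to the value $e=\lfloor(b-a)/\ell\rfloor$.
Each group meets at most two blocks, so its light steps have mass at most $1/36$.
The proportion is therefore at most
$$
\frac1{18}\left(2+\sum_{e=2}^{M/\ell}\frac1{\kappa(e-1)}\right)\leqslant\frac1{18}\left(2+\frac{1+\log n}{\kappa}\right)\leqslant\frac16.
$$

Hence $\Pr(b\in U\mid\mathcal F_{b-1})\geqslant1/2$ for all $b\in[t_2]$.
The number of elements of $U$ in a block of length $\ell$ thus stochastically dominates a binomial variable with parameters $\ell$ and $1/2$.
By Hoeffding's inequality, it is less than $\kappa=\ell/4$ with probability at most $e^{-\ell/8}\leqslant n^{-3}$.
There are at most $n$ blocks.
\end{proof}

\begin{lem}\label{lem:verify}
If every block of length $\ell$ contains at least $\kappa$ elements of $U$, then $D_{\mathcal S}$ is $s$-good.
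\end{lem}

\begin{proof}
We verify the conditions of Proposition~\ref{prop:criterion} for
$$
h(b)=|U\cap[1,b)|+g([1,b)).
$$
For $1\leqslant a<b\leqslant t_2$, the interval $(a,b)$ contains at least $\lfloor(b-a)/\ell\rfloor-1$ blocks of length $\ell$.
Hence $|U\cap(a,b)|\geqslant\psi(b-a)$.
In particular $|U\cap(t_1,t_2)|\geqslant k$, which gives (III).

Let $b\in U$, $j=\pi_b$, and $1\leqslant a<b$.
By (a), all the debt that $j$ acquired during $[a,b)$ was removed during $[a,b)$.
So its jumps at the heavy steps of this interval sum to at most $g([a,b))$.
Together with (b), this gives
$$
c_j([a,b))\leqslant|U\cap(a,b)|+g([a,b)).
$$
If $a\in U$, the right side equals $h(b)-h(a)-1$, which proves (I).
Taking $a=1$ gives $\alpha_j\leqslant h(b)$; when $b=1$, both sides are zero.

For the upper bound in (II), observe that
$$
|U|+s-1-h(b)\geqslant|U\cap(b,t_2]|+g_*.
$$
If $b\leqslant t_1$, the right side is at least $k>d_j-\alpha_j$.
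If $b>t_1$, it is at least $g_*\geqslant d_j-c_j([t_1])\geqslant d_j-\alpha_j$, by (c).
\end{proof}

It remains to combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Lemma~\ref{lem:exact}, it is enough to realise $\mathcal S$ on $\Omega$.
By Theorem~\ref{thm:known}, we may assume that $\mathcal S$ is full.
As explained at the start of this section, we may also assume that $k\geqslant2$ and $\rho\log n<10^{-8}$.
Take $K=\F_{q^2}$.

By Lemma~\ref{lem:expectation} and Markov's inequality, $s\leqslant2.8\cdot10^7X+0.34$ with probability at least $1/2$.
By Lemma~\ref{lem:dense}, some ordering satisfies both this inequality and the hypothesis of Lemma~\ref{lem:verify}.
Fix such an ordering.
If $s\geqslant1$, then $0.66s\leqslant2.8\cdot10^7X$, and so $s\leqslant10^8X$.
As $s$ is a nonnegative integer, we have $s\leqslant\lfloor10^8X\rfloor$ in every case.
By Lemma~\ref{lem:verify}, the polynomial $D_{\mathcal S}$ is $s$-good, and Lemma~\ref{lem:transfer} completes the proof.
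\end{proof}

\begin{thebibliography}{99}

\bibitem{alon}
N.~Alon.
Additive Latin transversals.
\emph{Israel J. Math.}, 117:125--130, 2000.

\bibitem{ball}
S.~Ball.
On sets of vectors of a finite vector space in which every subset of basis size is a basis.
\emph{J. Eur. Math. Soc.}, 14:733--748, 2012.

\bibitem{bdg}
J.~Brakensiek, M.~Dhar, and S.~Gopi.
Generalized GM-MDS: polynomial codes are higher order MDS.
In \emph{Proc. STOC}, 2024. arXiv:2310.12888.

\bibitem{bgm}
J.~Brakensiek, S.~Gopi, and V.~Makam.
Generic Reed-Solomon codes achieve list-decoding capacity.
In \emph{Proc. STOC}, 2023. arXiv:2206.05256.

\bibitem{chen}
T.~Chen and X.~Zhang.
Sparse and balanced MDS codes over small fields.
arXiv:2011.05634, 2020.

\bibitem{dau2013}
S.~H. Dau, W.~Song, Z.~Dong, and C.~Yuen.
Balanced sparsest generator matrices for MDS codes.
In \emph{Proc. ISIT}, 2013. arXiv:1301.5108.

\bibitem{dau2014}
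S.~H. Dau, W.~Song, and C.~Yuen.
On the existence of MDS codes over small fields with constrained generator matrices.
In \emph{Proc. ISIT}, 2014. arXiv:1401.3807.

\bibitem{gs}
G.~Greaves and J.~Syatriadi.
Reed-Solomon codes over small fields with constrained generator matrices.
arXiv:1808.06306, 2018.

\bibitem{halbawi}
W.~Halbawi, T.~Ho, H.~Yao, and I.~Duursma.
Distributed Reed-Solomon codes for simple multiple access networks.
In \emph{Proc. ISIT}, 2014.

\bibitem{hk}
G.~Heged\"us and G.~K\'arolyi.
Covering the permutohedron by affine hyperplanes.
arXiv:2305.06202, 2023.

\bibitem{jlr}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}.
Wiley, 2000.

\bibitem{lovett}
S.~Lovett.
MDS matrices over small fields: a proof of the GM-MDS conjecture.
In \emph{Proc. FOCS}, 2018. arXiv:1803.02523.

\bibitem{book}
F.~J. MacWilliams and N.~J.~A. Sloane.
\emph{The Theory of Error-Correcting Codes}.
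North-Holland, 1977.

\bibitem{song}
W.~Song and K.~Cai.
Generalized Reed-Solomon codes with sparsest and balanced generator matrices.
In \emph{Proc. ISIT}, 2018. arXiv:1801.02315.

\bibitem{yildiz}
H.~Yildiz and B.~Hassibi.
Optimum linear codes with support constraints over small fields.
arXiv:1803.03752, 2018.

\end{thebibliography}

\end{document}
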